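\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of global well-posedness for a conservative relaxed cross diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lepoutre, Pierre and Rolland on the system $\p_tu_i=\Delta(a_i(\tilde u)u_i)$, $\tilde u_i-\delta_i\Delta\tilde u_i=u_i$, $i=1,\dots,I$. In any dimension, global solutions exist if the $a_i$ are continuous with a positive lower bound, and they are strong and unique if the $a_i$ are locally Lipschitz continuous. We solve directly for the time integrals of $a_i(\tilde u)u_i$ and obtain the a priori estimates by comparison. Neither the Krylov--Safonov theory nor a theory of weak solutions with measurable coefficients is needed.
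\end{abstract}

\section{Introduction}

In the cross diffusion models that go back to Shigesada, Kawasaki and Teramoto \cite{SKT}, each species moves at a rate determined by the densities of all the species. Bendahmane, Lepoutre, Marrocco and Perthame \cite{BLMP} proposed to let this rate depend on local averages of the densities. This gives the relaxed system
\begin{equation}\label{relaxed}
\left\{
\begin{array}{l}
\p_tu_i-\Delta[a_i(\tilde u)u_i]=0,\quad \tilde u_i-\delta_i\Delta\tilde u_i=u_i\quad\text{in }(0,\infty)\times\Omega,\\[1mm]
\p_n[a_i(\tilde u)u_i]=\p_n\tilde u_i=0\quad\text{on }(0,\infty)\times\p\Omega,\\[1mm]
u_i(0)=u_i^0,\qquad i=1,\dots,I.
\end{array}\right.
\end{equation}
They treated dimensions one and two, under smoothness and growth conditions on the $a_i$. Lepoutre, Pierre and Rolland \cite{LPR} removed these restrictions (Theorem \ref{main} below). Their proof constructs weak solutions from an $L^2$-theory for measurable coefficients and bounds $\tilde u$ by energy and level set estimates. Regularity is then recovered through approximation and the Krylov--Safonov theorem, and uniqueness by solving a coupled dual system.

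Two later works bear on these steps. For a single species, (\ref{relaxed}) is a chemotaxis model with local sensing. Following Fujie and Jiang \cite{FJ}, Jiang and Lauren\c cot \cite{JL} bound $\tilde u$ in this case by comparison, for an unbounded $C^3$ coefficient which they split into monotone parts. Bouton, Desvillettes and Dietert \cite{BDD}, building on \cite{FMT,CGV}, show that comparison with the heat equation can replace the Krylov--Safonov theorem for solutions that increase in time. They work locally, with mixed Dirichlet--Neumann kernels and an iterated decay of oscillation.

Our purpose is a short proof of the whole of Theorem \ref{main}. We take as unknowns the functions $U_i=\int_0^ta_i(\tilde u)u_i$, which serve in \cite{LPR} to derive estimates. Let $J_\delta=(1-\delta\Delta)^{-1}$, with Neumann conditions. Since $u_i=u_i^0+\Delta U_i$, the system becomes
\begin{equation}\label{integrated}
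\p_tU_i=a_i(\tilde u)(\Delta U_i+u_i^0),\qquad
\tilde u_i=(\mathcal RU)_i:=J_{\delta_i}u_i^0+\delta_i^{-1}(J_{\delta_i}U_i-U_i).
\end{equation}
The map $\mathcal R$ is Lipschitz continuous for the uniform norm. So the fixed point can be sought among continuous functions, all linear problems have continuous coefficients, and uniqueness reduces to Gronwall's lemma. Two estimates remain to be proved.
\begin{itemize}
\item {\em A H\"older estimate for $U_i$.} As in \cite{BDD}, $U_i$ lies between two heat flows. We use this once, on all of $\Omega$. The two kernels have a common part, which cancels, and the H\"older seminorm $H$ of $U_i$ satisfies $H\le\theta H+C$ with $\theta<1$.
\item {\em A bound for $\tilde u$.} Wherever $\sum_iU_i$ is close to its spatial maximum, $\tilde u$ turns out to be bounded in terms of the data alone. The maximum principle involves only these points, so the growth of the $a_i$ plays no role.
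\end{itemize}

We turn to the precise statement. Throughout, $\Omega\subset\R^N$ is a bounded open set of class $C^2$, $Q_T=(0,T)\times\Omega$, $\Sigma_T=(0,T)\times\p\Omega$, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\Omega)$. The space $C^\alpha(Q_T)$ has the norm
$$\|v\|_T^{(\alpha)}=\|v\|_{L^\infty(Q_T)}+[v]_T^{(\alpha)},\qquad
[v]_T^{(\alpha)}=\sup_{(t,x)\ne(t',y)}\frac{|v(t,x)-v(t',y)|}{(|t-t'|+|x-y|^2)^{\alpha/2}}.$$
The numbers $\delta_i>0$ are fixed, with $\underline\delta=\min_i\delta_i$ and $\overline\delta=\max_i\delta_i$. The standing assumption is that, for all $i$,
\begin{equation}\label{hyp}
a_i\in C([0,\infty)^I),\qquad a_i\ge\underline d>0,\qquad u_i^0\in L^\infty(\Omega),\qquad u_i^0\ge0.
\end{equation}

\begin{theorem}[\cite{LPR}]\label{main}
Under {\rm(\ref{hyp})}, there is a nonnegative $u=(u_1,\dots,u_I)$ on $(0,\infty)\times\Omega$ such that, for all $T>0$, all $p\in[1,\infty)$ and all $i$,
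\begin{equation}\label{mainsys}
\left\{
\begin{array}{l}
u_i\in L^p(Q_T),\quad \int_0^ta_i(\tilde u)u_i\in L^p(0,T;W^{2,p}(\Omega)),\\[1mm]
\tilde u_i\in C^\alpha(Q_T)\cap L^p(0,T;W^{2,p}(\Omega))\ \text{ for some }\alpha\in(0,1],\\[1mm]
u_i-\Delta\int_0^ta_i(\tilde u)u_i=u_i^0,\quad \tilde u_i-\delta_i\Delta\tilde u_i=u_i\quad\text{in }Q_T,\\[1mm]
\p_n\int_0^ta_i(\tilde u)u_i=\p_n\tilde u_i=0\quad\text{on }\Sigma_T.
\end{array}\right.
\end{equation}
Suppose in addition that the $a_i$ are locally Lipschitz continuous. Then {\rm(\ref{mainsys})} has only one solution. For $0<\tau<T$ and $p<\infty$, it satisfies
$$u_i\in L^\infty(Q_T),\qquad \p_tu_i,\ \Delta(a_i(\tilde u)u_i)\in L^p((\tau,T)\times\Omega),$$
with $\p_tu_i=\Delta(a_i(\tilde u)u_i)$ a.e.\ in $Q_T$ and $\p_n(a_i(\tilde u)u_i)=0$ on $\Sigma_T$.
\end{theorem}

Section \ref{s2} lists the three classical linear results that we quote, proves the H\"older estimate and solves a truncated system for all times. Section \ref{s3} shows that a suitable truncation is never active. Section \ref{s4} deduces existence and regularity, and Section \ref{s5} gives uniqueness.

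\section{Global existence when $a_i$ is truncated}\label{s2}

For $1<p<\infty$, put
$$E_p(T)=\{w\in W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}(\Omega)):\ \p_nw=0\text{ on }\Sigma_T\}$$
and $E(T)=\bigcap_pE_p(T)$. A superscript $0$ adds the condition $w(0)=0$. We fix $q=2N+2$. By Morrey's embedding, $E_q(T)\subset W^{1,q}(Q_T)\subset C^{1/2}(Q_T)$. In particular, elements of $E(T)$ are continuous on $\overline{Q_T}$.

\begin{proposition}\label{trunc}
Assume {\rm(\ref{hyp})}. Let $R:[0,\infty)\to[0,\infty)$ be continuous, and set $\pi_t r=(\min\{r_j^+,R(t)\})_{1\le j\le I}$ for $r\in\R^I$. There are functions $U_1,\dots,U_I$, belonging to $E^0(T)$ for every $T$, such that
\begin{equation}\label{truncsys}
u_i:=u_i^0+\Delta U_i\ge0,\qquad 0\le \tilde u_i:=J_{\delta_i}u_i\in E(T),\qquad \p_tU_i=a_i(\pi_t\tilde u)\,u_i.
\end{equation}
\end{proposition}

We use the following facts about linear equations.

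\medskip\noindent{\bf (L1)} For $\delta>0$ and $1<p<\infty$, $J_\delta$ is an isomorphism from $L^p(\Omega)$ onto $\{w\in W^{2,p}(\Omega):\p_nw=0\}$ (see \cite[Section 2.4]{Gr}). It preserves order and constants. Hence it maps $L^\infty(\Omega)$ into $C(\overline\Omega)$ with norm one.

\medskip\noindent{\bf (L2)} If $A\in C(\overline{Q_T})$ is positive and $1<p<\infty$, then $L_A=\p_t-A\Delta$ is an isomorphism from $E_p^0(T)$ onto $L^p(Q_T)$. This is maximal regularity (see \cite[Theorem 2.1]{DHP}), which is also used in \cite{LPR}. We call the inverse $S_A$. By uniqueness, it does not depend on $p$ and commutes with restriction to a shorter interval $(0,T')$. By continuity of inversion, $S_{A_n}\to S_A$ in operator norm if $A_n\to A$ uniformly.

\medskip\noindent{\bf (L3)} The Neumann heat semigroup $P_s=e^{s\Delta}$ has a continuous symmetric kernel $\Gamma_s\ge0$, with $\int_\Omega\Gamma_s(x,z)\,dz=1$ and
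$$|\Gamma_s(x,z)-\Gamma_s(y,z)|\le C_0\,s^{-(N+1)/2}|x-y|\qquad(0<s\le1).$$
This inequality is the composition of the usual smoothing estimates $\|P_s\|_{L^1\to L^\infty}\le Cs^{-N/2}$ \cite[Section 2.4]{Da} and $\|P_s\|_{L^\infty\to C^1}\le Cs^{-1/2}$ \cite[Section 3.1.5]{Lu}; see also \cite{WY}.

\medskip
Our first lemma is the maximum principle for $L_A$. Its last part is the usual duality argument, as in \cite{Pi}.

\begin{lemma}\label{mp}
Let $A\in C(\overline{Q_T})$ be positive and let $w\in E(T)$.
\begin{enumerate}
\item[\rm(i)] If $L_Aw\ge0$ and $w(0)\ge0$, then $w\ge0$.
\item[\rm(ii)] For $t\le T$, $\|w(t)\|_\infty\le\|w(0)\|_\infty+C\|L_Aw\|_{L^q(Q_t)}$, with $C$ independent of $t$ and $w$.
\item[\rm(iii)] If $0\le f\in L^\infty(\Omega)$ and $U=S_A(Af)$, then $u:=f+\Delta U$ satisfies $\p_tU=Au$ and $u\ge0$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} (i) If $A$ is smooth, multiplication by $w^-/A$ gives
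$$\frac{d}{dt}\int_\Omega A^{-1}(w^-)^2\le\int_\Omega \p_t(A^{-1})\,(w^-)^2,$$
and $w^-=0$ by Gronwall's lemma. In general, take smooth positive $A_n\to A$ uniformly. The functions $w_n=w+S_{A_n}((A_n-A)\Delta w)$ satisfy $L_{A_n}w_n=L_Aw$ and $w_n(0)=w(0)$. They are therefore nonnegative, and they converge to $w$.

(ii) The function $v=S_A(\mathbf 1_{Q_t}L_Aw)$ satisfies $|v|\le C\|L_Aw\|_{L^q(Q_t)}$. Apply (i) on $Q_t$ to $\|w(0)\|_\infty\pm(w-v)$.

(iii) The identity $\p_tU=Au$ restates $L_AU=Af$. By (L2) and (i) with time reversed, there is $0\le\varphi\in E(T)$ with $\p_t\varphi+A\Delta\varphi=-\mathbf 1_{\{u<0\}}$ and $\varphi(T)=0$. Then
$$\int_{\{u<0\}}u=-\int_{Q_T}f\,\p_t\varphi-\int_{Q_T}(\Delta U\,\p_t\varphi+\p_tU\,\Delta\varphi)
=\int_\Omega f\varphi(0)+\Big[\int_\Omega\nabla U\cdot\nabla\varphi\Big]_0^T.$$
The bracket vanishes because $U(0)=\varphi(T)=0$. So the left-hand side is nonnegative, which forces $u\ge0$.
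\cqfd

Compactness will come from the next estimate, which does not involve the modulus of continuity of $A$. The statement is known (see \cite{LPR,BDD}); we prove it directly.

\begin{lemma}\label{holder}
Let $A\in C(\overline{Q_T})$ and $f\in L^\infty(\Omega)$ satisfy $0<\underline a\le A\le\overline a$ and $0\le f\le M$. Then $U=S_A(Af)$ satisfies $\|U\|_T^{(\alpha)}\le C$, where $\alpha\in(0,1/2]$ and $C$ depend only on $\underline a,\overline a,M,T,\Omega$.
\end{lemma}

The proof uses two classical consequences of (L3), which we derive first.

\begin{lemma}\label{kernel}
There are $C_1>0$ and $c\in(0,1]$, depending only on $\Omega$, such that for $0<s\le1$ and $x,y\in\Omega$,
$$\int_\Omega|z-x|^2\,\Gamma_s(x,z)\,dz\le C_1s,\qquad\quad \Gamma_s(x,y)\ge c\,s^{-N/2}\ \text{ if }\ |x-y|\le c\sqrt s.$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{kernel}:} The exterior ball condition gives $\gamma>0$ such that $2(z-x)\cdot n(z)\ge-\gamma|z-x|^2$ for $z\in\p\Omega$ and $x\in\Omega$. Let $\psi\in C^2(\overline\Omega)$ be a multiple of a defining function of $\Omega$ with $\p_n\psi\ge\gamma$. Then $\phi(z)=|z-x|^2e^{\psi(z)}$ satisfies $\p_n\phi\ge0$ and $\Delta\phi\le C$, uniformly in $x$. Thus $\phi+Cs$ is a supersolution of the Neumann heat equation, and $P_s\phi(x)\le\phi(x)+Cs=Cs$. This proves the first bound.

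It follows that $\Gamma_{s/2}(x,\cdot)$ has mass at least $1/2$ in the ball $B(x,\sqrt{C_1s})$. By symmetry and the Cauchy--Schwarz inequality,
$$\Gamma_s(x,x)=\int_\Omega\Gamma_{s/2}(x,z)^2\,dz\ge\frac1{4\,|B(x,\sqrt{C_1s})|}=c_1s^{-N/2}.$$
For $|x-y|\le c\sqrt s$, (L3) gives $\Gamma_s(x,y)\ge(c_1-C_0c)s^{-N/2}$. It remains to take $c$ small.
\cqfd

\noindent{\bf Proof of Lemma \ref{holder}:} Since $u=f+\Delta U\ge0$, we have
$$\p_tU-\underline a\Delta U=(A-\underline a)u+\underline af\ge0,\qquad
\p_tU-\overline a\Delta U=(A-\overline a)u+\overline af\le\overline aM.$$
By Duhamel's formula, for $0\le t_0<t\le T$,
\begin{equation}\label{sandwich}
P_{\underline a(t-t_0)}U(t_0)\le U(t)\le P_{\overline a(t-t_0)}U(t_0)+\overline aM(t-t_0).
\end{equation}
In particular $0\le U(t)\le\overline aMt$. So (\ref{sandwich}) also holds for $t_0<0\le t$, if we extend $U$ by zero to negative times.

Let $\alpha\in(0,1/2]$ and $H=[U]_T^{(\alpha)}$, which is finite because $U\in E(T)$. Take two distinct points $(t,x)$, $(t',y)$ of $Q_T$ and put $r^2=|t-t'|+|x-y|^2$. We claim that
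\begin{equation}\label{claim}
U(t,x)-U(t',y)\le(1-\eps)H\,(Kr)^\alpha+Cr^2,
\end{equation}
where $\eps\in(0,1/2]$, $K$ and $C$ depend only on $\underline a,\overline a,M,T,\Omega$, and not on $\alpha$.

Set $\kappa=4/(c^2\underline a)$ and $\kappa'=\overline a(\kappa+1)$. If $\kappa'r^2>1$, then (\ref{claim}) follows from $0\le U\le\overline aMT$. Otherwise, let
$$t_0=\min\{t,t'\}-\kappa r^2,\qquad s=\overline a(t-t_0),\qquad s'=\underline a(t'-t_0).$$
Both $s$ and $s'$ lie in $[4r^2/c^2,\kappa'r^2]\subset(0,1]$, and (\ref{sandwich}) gives
\begin{equation}\label{diff}
U(t,x)-U(t',y)\le\int_\Omega\big[\Gamma_s(x,z)-\Gamma_{s'}(y,z)\big]U(t_0,z)\,dz+M\kappa'r^2.
\end{equation}
Each point of $B=\Omega\cap B(x,r)$ is within distance $2r$ of $x$ and $y$. By Lemma \ref{kernel}, both kernels are at least $c(\kappa'r^2)^{-N/2}$ on $B$. Moreover $|B|\ge c_\Omega r^N$, since $r\le1$ and $\p\Omega$ is $C^2$. So both kernels are at least $\eps/|B|$ on $B$ for a fixed $\eps\in(0,1/2]$. As in Doeblin's argument for Markov chains, we split off this common part:
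$$\Gamma_s(x,\cdot)=\eps\frac{\mathbf 1_B}{|B|}+(1-\eps)\mu,\qquad \Gamma_{s'}(y,\cdot)=\eps\frac{\mathbf 1_B}{|B|}+(1-\eps)\nu.$$
Here $\mu\le2\Gamma_s(x,\cdot)$ and $\nu\le2\Gamma_{s'}(y,\cdot)$ are probability densities. From $|z-z'|\le|z-x|+r+|y-z'|$ and Lemma \ref{kernel}, we get
$$\iint|z-z'|\,\mu(z)\nu(z')\,dz\,dz'\le Kr,\qquad K=1+4\sqrt{C_1\kappa'}.$$
The integral in (\ref{diff}) equals
$$(1-\eps)\iint\big[U(t_0,z)-U(t_0,z')\big]\mu(z)\nu(z')\,dz\,dz'.$$
The bracket is at most $H|z-z'|^\alpha$, so Jensen's inequality proves (\ref{claim}).

Finally, choose $\alpha$ so small that $\theta=(1-\eps)K^\alpha<1$. Divide (\ref{claim}) by $r^\alpha$ and take the supremum over all pairs of points. Since $r$ is bounded, this gives $H\le\theta H+C$, hence $H\le C/(1-\theta)$.
\cqfd

\noindent{\bf Proof of Proposition \ref{trunc}:} Let $X=C([0,\infty)\times\overline\Omega)^I$, with the topology of locally uniform convergence. By (L1), the operator $\mathcal R$ defined in (\ref{integrated}) maps $X$ into itself, and
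\begin{equation}\label{Rlip}
\|(\mathcal RU-\mathcal RV)_i(t)\|_\infty\le2\delta_i^{-1}\|U_i(t)-V_i(t)\|_\infty.
\end{equation}
If $U_i\in E(T)$, then $U_i=J_{\delta_i}(U_i-\delta_i\Delta U_i)$ and $J_{\delta_i}U_i\in E(T)$, so that
\begin{equation}\label{Rid}
J_{\delta_i}(u_i^0+\Delta U_i)=(\mathcal RU)_i\in E(T).
\end{equation}
For $V\in X$, define $\mathcal TV\in X$ on each $Q_T$ by
$$(\mathcal TV)_i=S_{A_i}(A_iu_i^0),\qquad A_i(t,x)=a_i\big(\pi_t\,\mathcal RV(t,x)\big).$$
By (\ref{Rlip}), $A_i\in C(\overline{Q_T})$ depends continuously on $V$. Hence $\mathcal T$ is continuous, by (L2). Thanks to the truncation, $\underline d\le A_i\le\overline a(T)$ on $Q_T$, with $\overline a(T)$ independent of $V$. By Lemma \ref{holder}, $\mathcal T$ takes its values in a set of the form
$$\{V\in X:\ \|V_i\|_T^{(\alpha(T))}\le C(T)\ \text{ for all $i$ and }T=1,2,\dots\}.$$
This set is convex, and it is compact by Ascoli's theorem. The Schauder--Tychonoff theorem provides a fixed point $U$ of $\mathcal T$. It satisfies (\ref{truncsys}) by Lemma \ref{mp}(iii), (L1) and (\ref{Rid}).
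\cqfd

\section{$L^\infty$-bound for $\tilde u$ in Proposition \ref{trunc}}\label{s3}

The following constants do not depend on the truncation level $R$:
$$M=\Big\|\sum_iu_i^0\Big\|_\infty,\qquad k_0=\frac{\overline\delta M+1}{\underline\delta},\qquad G=\max_i\max_{[0,k_0]^I}a_i.$$

\begin{proposition}\label{bound}
For any choice of $R$, the functions of Proposition \ref{trunc} satisfy
\begin{equation}\label{explicit}
\sum_iU_i\le GMt,\qquad\sum_i\delta_i\tilde u_i\le\overline\delta M+GMt\qquad\text{on }[0,\infty)\times\overline\Omega.
\end{equation}
\end{proposition}

\noindent{\bf Proof:} Fix $T$ and set
$$Z=\sum_iU_i,\qquad Y=\sum_i\delta_i\tilde u_i,\qquad\zeta=Z-GMt,\qquad m=\max_{\overline{Q_T}}\zeta\ge0.$$
As in \cite{LPR}, we consider $W=Z+Y$, for which $\Delta W=\sum_i(\tilde u_i-u_i^0)$. Since $Y\le\overline\delta\sum_i\tilde u_i$,
$$W-\overline\delta\Delta W\le Z+\overline\delta M\le m+GMt+\overline\delta M.$$
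The right-hand side is constant in $x$, so by (L1) it is an upper bound for $W$. In other words,
\begin{equation}\label{key}
Y\le\overline\delta M+(m-\zeta)\qquad\text{on }\overline{Q_T}.
\end{equation}
Let $k=(m-1)^+$. On the set $\{\zeta>k\}$, (\ref{key}) shows that $\tilde u\in[0,k_0]^I$, and then $\pi_t\tilde u\in[0,k_0]^I$ too. Therefore
$$\p_t\zeta=\sum_ia_i(\pi_t\tilde u)u_i-GM\le G\sum_i(u_i-u_i^0)=G\Delta\zeta\qquad\text{a.e.\ on }\{\zeta>k\}.$$
Multiplying by $(\zeta-k)^+$ and integrating over $\Omega$, we see that $\int_\Omega[(\zeta-k)^+]^2$ is nonincreasing. It vanishes at $t=0$, so $\zeta\le k$. Thus $m\le(m-1)^+$, which means that $m=0$. This is the first inequality in (\ref{explicit}). The second follows from (\ref{key}), because $Z\ge0$.
\cqfd

\begin{remark}{\rm
The constants in (\ref{explicit}) are explicit, and they involve neither $\Omega$ nor $N$.}
\end{remark}

\section{Proof of existence and regularity in Theorem \ref{main}}\label{s4}

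We apply Proposition \ref{trunc} with $R(t)=(\overline\delta M+GMt)/\underline\delta$. Proposition \ref{bound} gives $0\le\tilde u_i\le R(t)$, so that $\pi_t\tilde u=\tilde u$ and $U_i=\int_0^ta_i(\tilde u)u_i$. Since $U_i$ and $\tilde u_i$ belong to $E(T)$ for every $T$, all the assertions of (\ref{mainsys}) hold, with $\alpha=1/2$. This proves the first part of the theorem. The further regularity is contained in the next statement.

\begin{proposition}\label{reg}
If the $a_i$ are locally Lipschitz continuous, this solution satisfies, for all $T$ and $i$,
$$u_i\in L^\infty(Q_T),\qquad t\,a_i(\tilde u)u_i\in E(T),\qquad \p_tu_i=\Delta(a_i(\tilde u)u_i)\ \text{ a.e.\ in }Q_T.$$
\end{proposition}

\noindent{\bf Proof:} We use the equation for $a_i(\tilde u)u_i$, as \cite{LPR} does, but write it for difference quotients. Let $A=a_i(\tilde u)$. For $0<h<1$, let $D_hw=(w(\cdot+h)-w)/h$ and $z_h=D_hU_i\in E(T)$. From $\p_tU_i=Au_i$ and $D_hu_i=\Delta z_h$, we obtain
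$$L_Az_h=u_i(\cdot+h)\,D_hA.$$
Since $\tilde u$ is bounded on $Q_{T+1}$, we have $|D_hA|\le C|D_h\tilde u|$. Both $u_i$ and $\p_t\tilde u$ belong to every $L^p(Q_{T+1})$, $p<\infty$. Hence $L_Az_h$ is bounded in every $L^p(Q_T)$, uniformly in $h$. Also, $0\le z_h(0)=U_i(h)/h\le GM$ by (\ref{explicit}). By Lemma \ref{mp}(ii), $z_h$ is bounded in $L^\infty(Q_T)$. By (L2),
$$tz_h=S_A(z_h+tL_Az_h)$$
is then bounded in every $E_p(T)$.

As $h\to0$, $z_h\to\p_tU_i=Au_i$ in $L^2(Q_T)$. Therefore $Au_i\in L^\infty(Q_T)$ and, by weak compactness, $tAu_i\in E(T)$. As $A\ge\underline d$, $u_i$ is bounded. Finally, differentiating $u_i=u_i^0+\Delta U_i$ in the sense of distributions gives $\p_tu_i=\Delta(Au_i)$, and the right-hand side lies in every $L^p((\tau,T)\times\Omega)$.
\cqfd

The condition $\p_n(a_i(\tilde u)u_i)=0$ is part of the definition of $E(T)$. It holds at every point of $\Sigma_T$, because elements of $E_p(T)$ have a continuous spatial gradient when $p>N+2$ (see \cite[Lemma II.3.3]{LSU}).

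\section{Proof of the uniqueness statement in Theorem \ref{main}}\label{s5}

\begin{proposition}
If the $a_i$ are locally Lipschitz continuous, any two solutions $u,v$ of {\rm(\ref{mainsys})} coincide.
\end{proposition}

\noindent{\bf Proof:} Fix $T$. By (\ref{mainsys}), $\tilde u$ and $\tilde v$ are continuous on $\overline{Q_T}$, and the functions $U_i=\int_0^ta_i(\tilde u)u_i$ and $V_i=\int_0^ta_i(\tilde v)v_i$ belong to $E^0(T)$. Since $\Delta(U_i-V_i)=u_i-v_i$,
$$L_{a_i(\tilde u)}(U_i-V_i)=\big(a_i(\tilde u)-a_i(\tilde v)\big)v_i.$$
Put $y(t)=\max_i\|U_i(t)-V_i(t)\|_\infty$. By (\ref{Rid}) and (\ref{Rlip}), the right-hand side is bounded in absolute value by $Cy(t)|v_i|$. Lemma \ref{mp}(ii) yields
$$y(t)^q\le C\int_0^ty(s)^q\sum_i\|v_i(s)\|_{L^q(\Omega)}^q\,ds\qquad(0\le t\le T).$$
As $v_i\in L^q(Q_T)$, Gronwall's lemma gives $y=0$. Hence $u_i-v_i=\Delta(U_i-V_i)=0$. This completes the proof of Theorem \ref{main}.
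\cqfd

\end{document}
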